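\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\D}{\Delta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gcut}{\mathrm{GCut}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\supp}{supp}

\title[Generalized cut polytopes of unimodular and compressed models]{Generalized Cut Polytopes of Unimodular and Compressed Binary Hierarchical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized cut polytope of a simplicial complex is a full-dimensional copy of the marginal polytope of its binary hierarchical model. Coons, Cummings, Hollering and Maraj found its facets for several unimodular complexes. We list the facets for all unimodular complexes, with one closed formula for the inequalities. This formula yields every facet exactly when the polytope is compressed, and we determine when that happens in two large classes. A model containing all two-way interactions is compressed if and only if it is unimodular. A graphical model is compressed if and only if its graph is assembled from two explicit families, for which we give $\cH$-representations. We also obtain the degree of every unimodular binary hierarchical model.
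\end{abstract}

\maketitle

\section{Introduction}

A hierarchical model summarizes a contingency table by the margins indexed by the faces of a simplicial complex $\D$. The normalized margins range over the marginal polytope, and the facets of this polytope determine for which data the maximum likelihood estimate exists. They also govern how much a set of published margins reveals. Sullivant \cite{Sul} showed that linear programming always gives the exact integer upper bounds on the cell entries if and only if the polytope is \emph{compressed}, meaning that each facet-defining functional takes only two values on the vertices.

For binary variables, Coons, Cummings, Hollering and Maraj \cite{CCHM} replaced the marginal polytope by the isomorphic generalized cut polytope $\Gcut(\D)$. They treated turtle complexes and cones, and gave an inductive construction of the facet inequalities for the Alexander dual $D_{m,n}$ of a disjoint union of two simplices. Along the way they proved that these inequalities take two values. Their motivation was the classification of unimodular complexes by Bernstein and Sullivant \cite{BS1}. Lawrence liftings, and hence general unimodular complexes, were left open.

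The wider problem of characterizing the compressed hierarchical models was posed in \cite[Section~5]{Sul}. It is solved there for boundaries of simplices, and for binary models of one-dimensional complexes. Bernstein and Sullivant \cite{BS2} settled the binary complexes with a facet omitting only one vertex, and classified the compressed complexes on at most six vertices by computer. Some marginal polytopes also occur as Bell polytopes, and in that setting Pironio \cite{Pir} found the facets for the join of two points with a disjoint union of simplices.

We first complete the facet description for unimodular complexes, and then ask how far it extends. We solve Sullivant's problem for binary models, on any number of vertices, in two opposite cases. If no minimal non-face has size at most two, then compressed is equivalent to unimodular (Theorem~\ref{thm:complete}). If all minimal non-faces have size two, so that the model is a graphical model, then there are many more compressed models, and we describe all of them with their $\cH$-representations (Theorem~\ref{thm:graphical}). The main new tool is that identifying the vertices of a face in the list of non-faces preserves compressedness. The mixed case remains open.

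Section 2 translates facets into nonnegative functions on the cube. Sections 3 and 4 give $\cH$-representations for unimodular complexes and for two further families, the first of which proves a conjecture in \cite{Pir}. Section 5 introduces the new operation and collects obstructions. The two classifications are proved in Sections 6 and 7, and Section 8 computes degrees.

\section{Preliminaries}

Let $\D$ be a simplicial complex on a ground set $E$ of size $n$. We assume $\emptyset\in\D$ and put $\overline\D=\D\setminus\{\emptyset\}$. An element of $E$ lying in no face is a \emph{ghost vertex}. We write $[12][23]$ for the complex with facets $12$ and $23$, and $\partial A$ for $2^A\setminus\{A\}$. The join is denoted by $*$, and the subcomplex induced on $E\setminus R$ by $\D\setminus R$. For a face $R$, the complex $\link_R\D$ consists of the $F\subset E\setminus R$ with $F\cup R\in\D$.

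For a \emph{state} $s\in\{0,1\}^E$, let $|s|$ be its coordinate sum, let $s_F$ be its restriction to $F$, and put $\chi_F(s)=(-1)^{|s_F|}$. In explicit formulas we write $a$ for the coordinate $s_a$. Indicator functions are written $\one_Z$ or $\one(\cdot)$.

\begin{defn}
The \emph{generalized cut polytope} $\Gcut(\D)\subset\mathbb R^{\overline\D}$ is the convex hull of the points $\mathbf d^s$ with $d^s_F=(1-\chi_F(s))/2$. Let $V(\D)$ be the span of the functions $\chi_F$ with $F\in\D$, and let $\cK(\D)$ be the cone of nonnegative functions in $V(\D)$.
\end{defn}

The space $V(\D)$ is also spanned by the \emph{cells} $\one(s_F=\alpha)$ with $F\in\D$, so it is the row space of the design matrix. For $R\subset E$ and $y\in\{0,1\}^R$, let $f_y$ be the \emph{slice} of a function $f$ obtained by fixing $s_R=y$, and put
\[
\delta_Rf=\sum_{y}(-1)^{|y|}f_y .
\]
Expanding in the $\chi_F$ shows that $f\in V(\D)$ if and only if $\delta_Nf=0$ for all minimal non-faces $N$. It also shows that if $f\in V(\D)$ and $R\in\D$, then $f_y\in V(\D\setminus R)$ and $\delta_Rf\in V(\link_R\D)$. When $R$ is a single vertex, these two conditions characterize $V(\D)$.

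A nonzero $f\in V(\D)$ is \emph{elementary} if every element of $V(\D)$ supported in $\supp f$ is a multiple of $f$. For $f\in\cK(\D)$, the elements of $V(\D)$ supported in $\supp f$ form the span of the smallest face of $\cK(\D)$ containing $f$. Hence the extreme rays of $\cK(\D)$ are spanned by the nonnegative elementary functions. Recording the slack of an inequality at each $\mathbf d^s$ identifies the valid inequalities for $\Gcut(\D)$ with $\cK(\D)$. If $\overline\D\neq\emptyset$, facets correspond to extreme rays, and the supports of these rays are the \emph{co-facets}.

\begin{defn}
The complex $\D$ is \emph{unimodular} if every elementary function is a multiple of one with values in $\{0,\pm1\}$. It is \emph{compressed} if $\cK(\D)$ is generated by $0/1$ functions.
\end{defn}

These agree with the definitions in \cite{BS1,Sul}, because unimodularity passes between the kernel and the row space of a matrix, and by \cite[Section~2]{Sul}. Unimodular complexes are compressed.

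\begin{prop}\label{prop:ineq}
If $\one_Z\in V(\D)$, then the inequality
\begin{equation}\label{eq:ineq}
\sum_{F\in\overline\D}\Big(\sum_{s\in Z}\chi_F(s)\Big)x_F\ \le\ 2^{n-1}\one_Z(0)
\end{equation}
has slack $2^{n-1}\one_Z(s)$ at $\mathbf d^s$. Thus any family of $0/1$ generators of $\cK(\D)$ gives an $\cH$-representation of $\Gcut(\D)$.
\end{prop}

\begin{proof}
Put $a_F=\sum_{s\in Z}\chi_F(s)$. Fourier inversion gives $\one_Z=2^{-n}\sum_{F\in\D}a_F\chi_F$. Substituting $\chi_F(s)=1-2d^s_F$ yields $\one_Z(s)=\one_Z(0)-2^{1-n}\sum_{F\in\overline\D}a_Fd^s_F$.
\end{proof}

Three operations add a vertex $v$ to a complex. Taking a \emph{cone} leaves the minimal non-faces unchanged. Adding a \emph{ghost} creates the minimal non-face $\{v\}$. The \emph{Lawrence lifting} $\Lambda$ inserts $v$ into every minimal non-face. Cones commute with the other two operations.

\begin{thm}[Bernstein--Sullivant \cite{BS1}]\label{thm:BS}
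The following are equivalent.
\begin{enumerate}
\item $\D$ is unimodular.
\item $\D$ is obtained by cones, ghosts and Lawrence liftings from a \emph{nucleus}: the complex $\{\emptyset\}$ on the empty set, or $2^A\sqcup2^B$, or $\partial A*\partial B$, with $A,B\ne\emptyset$.
\item No link in an induced subcomplex of $\D$ is isomorphic to $\partial X\sqcup\{v\}$ with $\#X\ge2$, or to one of
\begin{gather*}
P_4=[12][23][34],\qquad O_6=\partial(12)*\partial(34)*\partial(56),\qquad O_6^*=[1234][1256][3456],\\
J_1=[12][15][234][345],\qquad J_1^*=[134][235][245],\qquad J_2=[12][34][145][235].
\end{gather*}
\end{enumerate}
\end{thm}

The complex $D_{m,n}$ of \cite{CCHM} is $\partial A*\partial B$ with $\#A=m$ and $\#B=n$. Considering the last operation in (2) that is not a cone gives the following.

\begin{cor}\label{cor:tri}
If $\D\neq2^E$ is unimodular and has no ghost vertex, then its minimal non-faces have a common element, or are two disjoint sets, or are the edges of a complete bipartite graph.
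\end{cor}

We also recall two constructions from \cite[Section~5]{Sul}.

\begin{lemma}\label{lem:glue}
If $\D$ is the cone over $\Gamma$ with apex $v$, then $\cK(\D)=s_v\cK(\Gamma)+(1-s_v)\cK(\Gamma)$. If the ground sets of $\D_1$ and $\D_2$ intersect in a common face $F$, then $\cK(\D_1\cup\D_2)=\cK(\D_1)+\cK(\D_2)$. In particular, if $\D$ is the clique complex of a chordal graph, then the cells of its facets generate $\cK(\D)$.
\end{lemma}

\begin{proof}
For a cone, the two slices are arbitrary elements of $V(\Gamma)$. For a union, let $f_1+f_2\ge0$ with $f_i\in V(\D_i)$, and let $m(s_F)$ be the minimum of $f_1$ over the coordinates outside $F$. Then $f_1-m\in\cK(\D_1)$ and $f_2+m\in\cK(\D_2)$. Chordal graphs are built from cliques by gluing along cliques.
\end{proof}

\section{$\cH$-Representation for Unimodular Complexes}\label{sec:uni}

This section lists the co-facets of an arbitrary unimodular complex $\D$. Start from a nucleus $\D_0$ on $E_0$. Add ghost or Lawrence vertices $v_1,\dots,v_k$, obtaining complexes $\D_j$ on $E_j=E_0\cup\{v_1,\dots,v_j\}$, and finish with a set $C$ of cone vertices. The Lawrence lifting of a full simplex is a cone, so we assume that it does not occur.

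Let $G_{A,B}$ be the complete bipartite graph on $\{0,1\}^A\sqcup\{0,1\}^B$, with the edge $\alpha\beta$ directed from $\alpha$ to $\beta$ exactly when $|\alpha|+|\beta|$ is even. This is the digraph used in \cite{BO,CCHM}. A function $f(\alpha,\beta)$ is a flow on it. Its net outflow is $(-1)^{|\alpha|}\delta_Bf(\alpha)$ at $\alpha$ and $-(-1)^{|\beta|}\delta_Af(\beta)$ at $\beta$.

\begin{defn}
A \emph{seed of level $0$} is one of the following functions of $s_{E_0}$, or its negative.
\begin{itemize}
\item For $\D_0=\{\emptyset\}$: the constant $1$.
\item For $\D_0=2^A\sqcup2^B$: a cell of $A$ or of $B$, or $\phi(s_A)-\psi(s_B)$ for nonconstant $0/1$ functions $\phi,\psi$.
\item For $\D_0=\partial A*\partial B$: the function that is $1$ on the forward edges and $-1$ on the backward edges of a cycle of $G_{A,B}$, and $0$ elsewhere.
\end{itemize}
If $v_j$ is a Lawrence vertex, the \emph{seeds of level $j$} are the functions $\pm\one(s_{E_{j-1}}=w)$. We write $L_j$ for the set of $i>j$ such that $v_i$ is a Lawrence vertex.
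\end{defn}

\begin{thm}\label{thm:uni}
Let $\D$ be unimodular with $\overline\D\ne\emptyset$. Choose a seed $h$ of some level $j$, a state $\gamma\in\{0,1\}^C$, and a function $\sigma_i\colon\{0,1\}^{E_{i-1}}\to\{0,1\}$ for each $i\in L_j$ other than the largest. If $L_j=\emptyset$, require $h\ge0$. Let $Z$ be the set of states $s$ satisfying
\[
s_C=\gamma,\qquad s_{v_i}=\sigma_i(s_{E_{i-1}})\ \text{ for each chosen }\sigma_i,\qquad h(s)=\prod_{i\in L_j}(-1)^{s_{v_i}}.
\]
These sets $Z$ are exactly the co-facets of $\Gcut(\D)$, and their inequalities \eqref{eq:ineq} form its irredundant $\cH$-representation.
\end{thm}

The co-facets of $\Lambda(\Gamma)$ depend on all elementary functions of $\Gamma$, including those of mixed sign, so we follow these through the construction. Up to signs and Alexander duality, this is the recursion by which Bernstein and O'Neill \cite{BO} describe Graver bases.

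\begin{lemma}\label{lem:law}
Suppose $\Gamma$ is not a full simplex. The elementary functions $(f_0,f_1)$ of $\Lambda(\Gamma)$ are the nonzero multiples of $(\one_{\{w\}},\one_{\{w\}})$ for a state $w$, and the pairs with disjoint supports for which $f_0-f_1$ is elementary in $V(\Gamma)$.
\end{lemma}

\begin{proof}
The space $V(\Lambda(\Gamma))$ consists of all pairs with $f_0-f_1\in V(\Gamma)$. Since $\one_{\{w\}}\notin V(\Gamma)$, the pair $(\one_{\{w\}},\one_{\{w\}})$ is elementary. Any elementary pair with $f_0(w)f_1(w)\ne0$ is a multiple of it. If $f_0$ and $f_1$ have disjoint supports, then $g\mapsto g_0-g_1$ is an isomorphism from the elements supported in $\supp f$ to the elements of $V(\Gamma)$ supported in $\supp(f_0-f_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
The space $V(2^A\sqcup2^B)$ is the cut space of a complete bipartite graph with all edges directed to one side, and $V(\partial A*\partial B)$ is the circulation space of $G_{A,B}$. Their elementary vectors come from minimal cuts and from cycles, respectively. So the elementary functions of $\D_0$ are the positive multiples of the seeds of level $0$.

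A ghost vertex leaves each function independent of the new coordinate. A cone places an elementary function in one slice and zero in the other. By Lemma~\ref{lem:law} and induction, the elementary functions of $\D$ are the positive multiples of
\[
h(s)\,\one(s_C=\gamma)\prod_{i\in L_j}(-1)^{s_{v_i}}\one\big(s_{v_i}=\sigma_i(s_{E_{i-1}})\big),
\]
where $h$ is a seed of level $j$ and all the $\sigma_i$ are arbitrary. If $L_j=\emptyset$, this is nonnegative exactly when $h$ is. Otherwise nonnegativity prescribes the last $\sigma_i$ wherever its value matters, and the support is then $Z$. Proposition~\ref{prop:ineq} gives the inequalities.
\end{proof}

\begin{ex}
For $D_{m,n}$ the sets $Z$ are the directed cycles of $G_{A,B}$, and \eqref{eq:ineq} is a closed form for the recursion in \cite[Section~6]{CCHM}. For $\Lambda(2^A\sqcup2^B)$ with Lawrence vertex $v$, they are the supports of the cells of the three facets, together with the sets $\{\phi(s_A)=\psi(s_B)=s_v\}$ for nonconstant $\phi,\psi$. This agrees with the facets for $2\times q\times r$ tables discussed in \cite{EFRS}. For $\Lambda(D_{m,n})$ they are the edges of the cube in direction $v$, together with two sets for each cycle of $G_{A,B}$, in which $s_v$ records whether an edge is traversed backward.
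\end{ex}

\section{$\cH$-Representations for Four-Cycles and Joins}

We now give two families that are compressed but usually not unimodular. In each case we list $0/1$ generators of $\cK(\D)$. Proposition~\ref{prop:ineq} turns them into a complete, possibly redundant, $\cH$-representation.

\begin{thm}\label{thm:cycle}
Let $\D$ be generated by the faces $\{t\}\cup A$, $A\cup B$, $B\cup C$ and $C\cup\{t\}$, where $t\notin A\cup B\cup C$ and $A\cap C\subset B$. Then $\cK(\D)$ is generated by cells and by the $0/1$ functions
\begin{equation}\label{eq:chsh}
(1-t)\big(\phi_1(1-\phi_2)+\phi_2(1-\phi_3)\big)+t\big(\phi_2(1-\phi_1)+\phi_3(1-\phi_2)\big),
\end{equation}
where $\phi_1,\phi_2,\phi_3$ are $0/1$ functions of $s_A,s_B,s_C$ respectively.
\end{thm}

\begin{proof}
The two slices of \eqref{eq:chsh} along $t$ differ by $\phi_1-\phi_3$, so it lies in $\cK(\D)$. Conversely, let $f\in\cK(\D)$. By Lemma~\ref{lem:glue}, its slices are $f_\epsilon=p_\epsilon(s_{A\cup B})+q_\epsilon(s_{B\cup C})$ with $p_\epsilon,q_\epsilon\ge0$. Moreover $f_0-f_1=\pi_1(s_A)-\pi_3(s_C)$ for some $\pi_1,\pi_3$. The function
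\[
\pi_2=\pi_1-(p_0-p_1)=\pi_3+(q_0-q_1)
\]
depends only on $s_B$. Subtract $\min(p_0,p_1)+\min(q_0,q_1)$ from $f$; this is a nonnegative combination of cells. The remainder has slices
\[
(\pi_1-\pi_2)_++(\pi_2-\pi_3)_+\qquad\text{and}\qquad(\pi_2-\pi_1)_++(\pi_3-\pi_2)_+ .
\]
It is the integral over $\tau\in\mathbb R$ of \eqref{eq:chsh} with $\phi_i=\one(\pi_i>\tau)$.
\end{proof}

\begin{rmk}
The function \eqref{eq:chsh} is the slack of a four-cycle inequality, or CHSH inequality, in $t,\phi_1,\phi_2,\phi_3$. For disjoint $A,B,C$, the proof is unchanged if $s_A,s_B,s_C$ range over arbitrary finite sets. So with two parties, two measurements each, and one two-outcome measurement, every nontrivial facet of the Bell polytope is a CHSH inequality. This is \cite[Conjecture~2]{Pir}.
\end{rmk}

A graph is \emph{trivially perfect} if it has no induced path or cycle on four vertices. A nonempty such graph is disconnected or has a universal vertex, that is, one adjacent to all others \cite{Wolk}.

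\begin{defn}\label{def:adm}
A graph is \emph{admissible} if its vertex set is the disjoint union of a clique $Q=M_1\sqcup\dots\sqcup M_k$, with $k\ge0$ and all $M_i\neq\emptyset$, and possibly empty sets $T_0,\dots,T_k$, such that the following hold with $M_0=\emptyset$.
\begin{enumerate}
\item Each $T_i$ induces a trivially perfect graph, and no edge joins two different $T_i$.
\item The neighbors in $Q$ of each vertex of $T_i$ are exactly $Q\setminus M_i$.
\item Either $k\le2$, or $M_1,\dots,M_k$ are singletons.
\end{enumerate}
\end{defn}

A \emph{double tiling} of a complex is a pair $(\cP,\cN)$ of nonempty sets of cells with $\sum_{g\in\cP}g=\sum_{g\in\cN}g\le1$. In other words, $\cP$ and $\cN$ partition the same set of states.

\begin{thm}\label{thm:join}
Let $\Gamma$ be the clique complex of an admissible graph and let $S\ne\emptyset$. Then $\cK(\partial S*\Gamma)$ is generated by the $0/1$ functions
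\begin{equation}\label{eq:tiling}
\sum_{g\in\cP}g\cdot\one(s_S=e_g)+\sum_{g\in\cN}g\cdot\one(s_S=o_g),
\end{equation}
where $(\cP,\cN)$ is a double tiling of $\Gamma$, each $|e_g|$ is even, and each $|o_g|$ is odd.
\end{thm}

The case where $\#S=2$ and $\Gamma$ is a disjoint union of simplices is \cite[Theorem~1]{Pir}. The proof finds a double tiling inside every linear relation among cells. Given real weights $\lambda_g$, call a cell \emph{positive} or \emph{negative} according to its weight. A double tiling \emph{conforms} to $\lambda$ if the cells of $\cP$ are positive and those of $\cN$ are negative.

\begin{lemma}\label{lem:tp}
Let $g$ range over the cells of the maximal cliques of a trivially perfect graph, and suppose that $\sum\lambda_gg$ is a constant $c$. If $c\neq0$, then some of the cells with the sign of $c$ partition the set of all states. If $c=0$ and $\lambda\ne0$, then some double tiling conforms to $\lambda$.
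\end{lemma}

\begin{proof}
The empty graph has the single cell $1$, and the claim is clear. If there is a universal vertex $v$, apply induction separately to the cells with $s_v=0$ and those with $s_v=1$. Otherwise the graph is a disjoint union of two smaller ones. The two partial sums depend on disjoint coordinates, so they are constants $c',c''$. If $c\neq0$, one of them has the sign of $c$, and induction applies. If $c'=-c''\neq0$, the two partitions given by induction form a double tiling. If $c'=c''=0$, apply induction to a part on which $\lambda\ne0$.
\end{proof}

For an admissible graph we use the cells of the cliques $(Q\setminus M_i)\cup F$, where $F$ is a maximal clique of $T_i$. We call them \emph{standard cells of type $i$}. They include the cells of all facets of $\Gamma$.

\begin{lemma}\label{lem:conform}
Every nontrivial relation $\sum\lambda_gg=0$ among standard cells has a conforming double tiling.
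\end{lemma}

\begin{proof}
Let $h_i$ be the partial sum over type $i$. No other type involves $T_i$, and $\sum h_i=0$, so $h_i$ depends only on $s_{Q\setminus M_i}$. Apply Lemma~\ref{lem:tp} to $T_i$ for each state $\kappa$ of $Q\setminus M_i$. If all $h_i$ vanish, we obtain a double tiling. Otherwise call $\{s_{Q\setminus M_i}=\kappa\}$ a \emph{block}, with the sign of $h_i(\kappa)$. Each positive or negative block is partitioned by cells of its own sign. So it suffices to partition one nonempty set both into positive blocks and into negative blocks.

Suppose $k\le2$, and put $h_i=0$ for $i>k$. After negating $\lambda$ if necessary, the sets $X=\{h_1>0\}$ and $X'=\{h_2<0\}$ are not both empty. The function $h_0=-h_1-h_2$ is positive on $X'\setminus X$ and negative on $X\setminus X'$. Hence $X\sqcup(X'\setminus X)=X'\sqcup(X\setminus X')$ gives the two partitions.

Suppose instead that the $M_i$ are singletons. The blocks are then the vertices and edges of the cube $\{0,1\}^Q$. Regard a vertex block as an edge joining that vertex to one extra node. Direct positive blocks out of even cube vertices and into odd ones, and negative blocks the other way. Since $\sum h_i=0$, the numbers $|h_i(\kappa)|$ form a nonzero circulation, whose support contains a directed cycle. Each cube vertex on this cycle lies in exactly one positive and one negative block of the cycle.
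\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:join}]
A function lies in $V(\partial S*\Gamma)$ exactly when its slices along $S$ lie in $V(\Gamma)$ and $\delta_S$ annihilates it. So the functions \eqref{eq:tiling} belong to the cone.

Let $f\in\cK(\partial S*\Gamma)$. Admissible graphs are chordal, so $f_y=\sum_g\mu_{g,y}g$ with $\mu_{g,y}\ge0$ and $g$ standard. Summing over even and over odd $y$ gives weights $\mu^+_g$ and $\mu^-_g$ with $\sum\mu_g^+g=\sum\mu_g^-g$. If $f\neq0$, there is a double tiling with $\mu^+>0$ on $\cP$ and $\mu^->0$ on $\cN$. Indeed, take $(\{g\},\{g\})$ if $\mu_g^+\mu_g^->0$ for some $g$, and otherwise apply Lemma~\ref{lem:conform} to $\mu^+-\mu^-$. Choose $e_g$ and $o_g$ with $\mu_{g,e_g}>0$ and $\mu_{g,o_g}>0$. Subtract the largest multiple of \eqref{eq:tiling} that keeps these coefficients nonnegative. This reduces the number of nonzero $\mu_{g,y}$, and induction finishes the proof.
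\end{proof}

\section{Merging Vertices}

To prove the converse statements we need operations that preserve compressedness, and a supply of complexes that are not compressed.

\begin{defn}
Let $R$ be a nonempty face of $\D$ and let $r$ be a new vertex. \emph{Contracting} $R$ replaces each face by its image under the map sending all of $R$ to $r$. \emph{Merging} $R$ produces the complex
\[
(\D\setminus R)\ \cup\ \{F\cup\{r\}\mid F\in\link_R\D\}.
\]
Equivalently, its non-faces are generated by the images of the non-faces of $\D$.
\end{defn}

\begin{thm}\label{thm:minor}
Compressedness is preserved by induced subcomplexes, links, contraction and merging.
\end{thm}

\begin{proof}
The first three are known \cite{Sul,BS2}. Induced subcomplexes and contractions give faces of the polytope, and faces of compressed polytopes are compressed. The cone $\cK(\link_v\D)$ is isomorphic to the face of $\cK(\D)$ on which one slice along $v$ vanishes.

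Let $\D'$ be obtained by merging $R$. Let $(f_0,f_1)$, sliced along $r$, be the primitive integer vector on an extreme ray of $\cK(\D')$. Since $f_0-f_1\in V(\link_R\D)$, the function
\[
\tilde f=f_1+\one(s_R=0)\,(f_0-f_1)
\]
lies in $\cK(\D)$. Its slice at $y=0$ is $f_0$, and all its other slices along $R$ equal $f_1$. Suppose $f_0\ne0$. As $\D$ is compressed, there is a $0/1$ function $g\in V(\D)$ with $\supp g\subset\supp\tilde f$ and $g_0\ne0$. Consider the integer vector
\[
\Big(g_0,\ -\sum_{y\ne0}(-1)^{|y|}g_y\Big).
\]
Its two entries lie in $V(\D\setminus R)$ and differ by $\delta_Rg\in V(\link_R\D)$, so it belongs to $V(\D')$. It is supported in the support of $(f_0,f_1)$, and is therefore an integer multiple of $(f_0,f_1)$. It follows that $f_0$ is a $0/1$ function. By symmetry, so is $f_1$.
\end{proof}

\begin{lemma}\label{lem:obs}
None of the following complexes is compressed.
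\begin{enumerate}[label=(\alph*)]
\item A complex on four vertices with all six edges and at most one triangle, or a cycle of length at least five.
\item The complex on five vertices whose minimal non-faces are the complements of the edges of a five-cycle.
\item The complex with minimal non-faces $xyz,rvx,rvy,rvz$.
\item The complex with minimal non-faces $rad,rae,bcd,bce$.
\item $O_6$, $O_6^*$ and $J_2$.
\item $[1234][3456][5678][1278]$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to exhibit a nonnegative elementary function with two different positive values.

(a) The graph $K_4$ and the long cycles are treated in \cite[Section~5]{Sul}. The remaining complex is the Lawrence lifting of $[a][b][c]$. The function $h=a+b+c-1$ is elementary for $[a][b][c]$, since it vanishes at three affinely independent points. By Lemma~\ref{lem:law}, $(h_+,(-h)_+)$ is elementary, and it takes the values $1$ and $2$.

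(b) Label the cycle by $\mathbb Z/5$. A function $f$ lies in $V(\D)$ when $(-1)^{|s|}f(s)$ sums to zero over the states with any given value of any pair $(s_i,s_{i+1})$. Let $u=(1,\dots,1)$, and consider functions supported on $0$, $u$, the unit vectors $e_i$, and the vectors $u-e_i$. The values $10$ and $01$ give $f(e_i)=f(u-e_{i+1})$ and $f(e_{i+1})=f(u-e_i)$. So these ten entries share a value $\lambda$. The values $00$ and $11$ then say that $f(0)=f(u)=3\lambda$.

(c) Put $A=xyz$ and $B=rv$. Then $V(\D)$ consists of the flows on $G_{A,B}$ with net outflow $0$ at each $\beta$ and $(-1)^{|\alpha|}\lambda$ at each $\alpha$, for some $\lambda$. Let $p_1,\dots,p_4$ be the even states of $A$ and $q_1,\dots,q_4$ the odd ones. Let $u,u'$ be the even states of $B$ and $w$ an odd one. Writing $\to$ for one unit of flow and $\Rightarrow$ for two, take
\[
p_1\to u\Rightarrow q_1\to w\to p_3\Rightarrow u',\qquad p_2\to u,\qquad p_4\to u',\qquad u'\to q_i\quad(i=2,3,4).
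\]
This flow has $\lambda=1$. Its support is a tree, and a flow on a tree is determined by its net outflows. So it is elementary.

(d) Put $A=ra$ and $B=bc$. An element of $V(\D)$ consists of four flows on $G_{A,B}$, its slices along $de$, with the same net outflows. Label the nodes $i,i'$ for $i\in\mathbb Z/4$, so that the edges run from $\{i,i'\}$ to $\{i+1,(i+1)'\}$. Use the flow $1\to2$, $3\to4$ for two slices. For the third use
\[
1\to2'\to3'\to4,\qquad 3\to4'\to1'\to2,
\]
and for the fourth use $1\to2'\to3\Rightarrow4\to1'\to2$. Consider any element of $V(\D)$ supported on these edges. By the first slice, its net outflows are $\lambda,-\lambda,\mu,-\mu$ at $1,2,3,4$ and zero elsewhere. By the third slice, $\lambda=\mu$. All four supports are forests, so the element is determined by $\lambda$.

(e) Contracting $23$ in $J_2$ gives a complex in (a). The complex $O_6^*$ is the no-three-way interaction model for $4\times4\times4$ tables, which is not compressed \cite[Section~5]{Sul}. The facets for $O_6$ were computed in \cite{Sli}; here is a direct argument. Write $O_6=\partial S*\Gamma$, where $\Gamma=\partial(ab)*\partial(cd)$ is a four-cycle. The slacks
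\[
g_\pm=\tfrac14\big(2-\chi_{ac}-\chi_{bc}\pm(\chi_{ad}-\chi_{bd})\big)
\]
of two cycle inequalities are elementary in $V(\Gamma)$ \cite{BM}. Define $f$ by
\[
f_{00}=g_+,\qquad f_{11}=g_-,\qquad f_{01}=(1-c)(a+b),\qquad f_{10}=c(2-a-b).
\]
Then $\delta_Sf=0$. Since $V(\link_c\Gamma)$ is spanned by $1,a,b$, an element supported in $\supp f$ has slices
\[
\lambda_1g_+,\qquad\lambda_2g_-,\qquad(1-c)(\lambda_3a+\lambda_4b),\qquad c\big(\lambda_5(1-a)+\lambda_6(1-b)\big).
\]
The coefficient of $\chi_{ad}$ in the equation $\delta_S=0$ gives $\lambda_1=\lambda_2$, and then all $\lambda_i$ are equal. So $f$ is elementary, with values $1$ and $2$.

(f) This is a four-cycle of variables $z_1,\dots,z_4\in\mathbb Z/4$. Let $\langle z\rangle\in\{0,1,2,3\}$ denote the residue. Masanes \cite{Mas} proved that the inequality of \cite{CGLMP},
\[
\langle z_1-z_2\rangle+\langle z_2-z_3\rangle+\langle z_3-z_4\rangle+\langle z_4-z_1-1\rangle\ge3,
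\]
defines a facet. Its left side takes the values $3$, $7$ and $11$.
\end{proof}

\section{Compressed Models with All Two-Way Interactions}

In this section we show that, when no edge is missing, Theorem~\ref{thm:uni} already covers every compressed complex.

\begin{thm}\label{thm:complete}
Suppose that every subset of $E$ of size at most two is a face of $\D$. Then $\D$ is compressed if and only if it is unimodular.
\end{thm}

\begin{proof}
Suppose $\D$ is compressed and not unimodular, and choose such a $\D$ with $\#E$ minimal. Its proper induced subcomplexes are unimodular. So $M=\link_R\D$ is one of the complexes in Theorem~\ref{thm:BS}(3) for some face $R$. By Theorem~\ref{thm:minor} and Lemma~\ref{lem:obs}(e), $M$ is $\partial X\sqcup\{v\}$, $P_4$, $J_1$ or $J_1^*$. Each of these has a missing edge, so $R\ne\emptyset$. Merging $R$ gives another counterexample, so $R=\{r\}$.

Note that $M\subset\D$, and that $r$ together with any missing edge of $M$ is a minimal non-face of $\D$. Minimality also gives the following.
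\begin{quote}
$(*)$ If merging an edge $xy$ of $M$ leaves $M$ non-unimodular, then $xyz\notin\D$ for some vertex $z$ of $M$.
\end{quote}
Indeed, otherwise merging $xy$ in $\D$ would give a smaller counterexample.

\emph{Case 1: $M=\partial X\sqcup\{v\}$.} We claim that $X'\cup\{v\}\in\D$ for all $X'\subsetneq X$. If not, take a minimal offending $X'$. It has at least two elements, and in the proper induced subcomplex on $X'\cup\{r,v\}$ the link of $v$ is $\partial X'\sqcup\{r\}$. This is impossible.

If $X\in\D$, split $X$ into two nonempty parts and merge each. The result has four vertices, all six edges and no triangle containing $r$, contrary to Lemma~\ref{lem:obs}(a). If $X\notin\D$, then $\#X\ge3$. Splitting $X$ into three nonempty parts and merging each gives the complex in Lemma~\ref{lem:obs}(c).

\emph{Case 2: $M=P_4$}, with minimal non-faces $ab,bc,cd$. Applying Lemma~\ref{lem:obs}(a) to $\D\setminus d$ and $\D\setminus a$ gives $abc,bcd\in\D$. Merging $ad$ in $M$ gives three isolated vertices. By $(*)$ and symmetry, we may assume $abd\notin\D$. If $acd\in\D$, merging $ac$ gives a complex with all six edges and no triangle containing the new vertex, contrary to Lemma~\ref{lem:obs}(a). If $acd\notin\D$, the minimal non-faces are $rab,rbc,rcd,abd,acd$. Their complements form the cycle $c,d,a,b,r$, contrary to Lemma~\ref{lem:obs}(b).

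\emph{Case 3: $M=J_1$}, with minimal non-faces $ab,ac,de$. The complex $\D\setminus b$ has the minimal non-faces $rac$ and $rde$. By Corollary~\ref{cor:tri}, all its minimal non-faces contain $r$, so $acde\in\D$. Also $bcd\in M$. But merging $cd$ in $M$ gives $P_4$, contrary to $(*)$.

\emph{Case 4: $M=J_1^*$}, with minimal non-faces $ad,ae,bcd,bce$. The unimodular complex $\link_d(\D\setminus e)$ has no ghost vertex and contains $rb$ and $rc$. Its minimal non-faces include $ra$ and one of $bc$, $rbc$. If $ac$ were a non-face too, Corollary~\ref{cor:tri} would make the minimal non-faces a complete bipartite graph containing $ra,ac,cb$, and hence $rb$. Therefore $acd\in\D$. By symmetry $abd,abe,ace\in\D$.

Merging $cd$ in $M$ gives $P_4$, and $acd,cde\in\D$. So $bcd\notin\D$ by $(*)$, and likewise $bce\notin\D$. If $abde\notin\D$, then the minimal non-faces of $\link_a(\D\setminus c)$ include $rd$, $re$ and one of $de$, $bde$, contrary to Corollary~\ref{cor:tri}. So $abde\in\D$, and likewise $acde\in\D$. As $abc\in M$, the minimal non-faces of $\D$ are exactly $rad,rae,bcd,bce$. This contradicts Lemma~\ref{lem:obs}(d).
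\end{proof}

\begin{cor}
In any compressed complex, every clique of the $1$-skeleton induces a unimodular subcomplex.
\end{cor}

\section{Compressed Graphical Models}

The binary graphical model of a graph $G$ is the hierarchical model of its clique complex. In this section we call $G$ \emph{compressed} if its clique complex is.

\begin{thm}\label{thm:graphical}
A graph is compressed if and only if it can be obtained, by adding universal vertices and gluing along possibly empty cliques, from the empty graph and graphs of the following two types.
\begin{enumerate}[label=(\Alph*)]
\item A four-cycle in which three of the vertices are replaced by nonempty cliques.
\item The join of two nonadjacent vertices with an admissible graph.
\end{enumerate}
For these graphs, Theorems~\ref{thm:cycle} and~\ref{thm:join} and Lemma~\ref{lem:glue} give an $\cH$-representation by inequalities \eqref{eq:ineq}.
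\end{thm}

We first show that an indecomposable compressed graph is a join, and then determine the possible factors. Let $H$ be the complement of $G$. Merging an edge of $G$ identifies its two ends in $H$. Below, $P_k$ is the path on $k$ vertices and $+$ denotes disjoint union.

\begin{lemma}\label{lem:H}
If $G$ is compressed, then neither $G$ nor $H$ has an induced cycle of length at least five, and $H$ has none of the following induced subgraphs:
\begin{enumerate}[label=(\roman*)]
\item $P_2+P_2+P_2$, $P_6$, or $P_3+P_4$;
\item a triangle $a_1a_2a_3$ and a disjoint path $b_1b_3b_2$, together with any subset of the edges $b_1b_2$, $a_1b_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:minor} and Lemma~\ref{lem:obs}, which exclude long induced cycles in $G$ directly. If $H=P_2+P_2+P_2$, the complex is $O_6$. Identifying two ends turns $P_3+P_4$ into $P_6$, and turns $P_6$ into the self-complementary five-cycle. This proves (i) and excludes induced cycles in $H$ of length five or at least seven. If $H$ is a six-cycle, then $G$ is a prism, and contracting one triangle gives a complex in Lemma~\ref{lem:obs}(a).

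In (ii), contract the edges $a_1b_2$ and $a_2b_1$ of $G$. The four remaining vertices are pairwise adjacent. Every triangle of $G$ has the form $b_1b_2a_i$, and only $b_1b_2a_3$ can survive. So Lemma~\ref{lem:obs}(a) applies again.
\end{proof}

The next proof uses an argument familiar from the theory of weakly chordal graphs \cite{Hay}.

\begin{lemma}\label{lem:atom}
Let $G$ be nonempty, connected and compressed, with no separating clique and no universal vertex. Then $H$ has exactly two components, each with at least two vertices.
\end{lemma}

\begin{proof}
A chordal graph without a separating clique is complete, so $G$ has an induced four-cycle. Thus there are disjoint sets $A,B$ of size at least two, each connected in $H$, with no edge of $H$ between them. Choose $A\cup B$ maximal. Let $U$ consist of the other vertices that have no $H$-neighbor in $A\cup B$. It is a clique of $G$ by Lemma~\ref{lem:H}(i). By maximality, each vertex of the remaining set $W$ has $H$-neighbors in both $A$ and $B$. If $W=\emptyset$, the vertices of $U$ are universal, so $U=\emptyset$ and we are done.

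Otherwise let $D$ be a component of $G[W]$. Its neighborhood in $G$ lies in $A\cup B\cup U$. It is not a clique, since it would then separate $D$ from a vertex of $A$. So we may assume that $G$ has an induced path $a,v_1,\dots,v_k,a'$ with $a,a'\in A$, $k\geq1$ and all $v_i\in D$.

Suppose $k\ge2$. Every $b\in B$ is adjacent in $G$ to $a$ and $a'$. It is therefore adjacent to $v_1$ or $v_2$, as otherwise it would lie on an induced cycle of length at least five. Hence a shortest $H$-path from $v_1$ to $v_2$ with interior in $B$ has at least two interior vertices. Close it up by $v_2,a',v_1$ if $k\ge3$, and by $v_2,a,a',v_1$ if $k=2$. This gives an induced cycle in $H$ of length at least five, a contradiction.

Suppose $k=1$, write $v=v_1$, and work in $H$. Remove the neighbors of $v$ from $H[A]$, and consider the component containing the edge $aa'$. Since $H[A]$ is connected, we may choose the edge $aa'$ in this component so that $a'$ is adjacent to some neighbor $a''\in A$ of $v$. Choose a neighbor $b\in B$ of $v$ and a neighbor $b'\in B$ of $b$. The only possible chords of the path $a,a',a'',v,b,b'$ are $aa''$ and $vb'$. With no chord it is $P_6$, and with one or both it is a graph in Lemma~\ref{lem:H}(ii).
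\end{proof}

\begin{lemma}\label{lem:path}
Suppose that the join of a graph $G'$ with two nonadjacent vertices is compressed. Let $a,b,c,d$ be an induced path in $G'$, and let $Y$ be a possibly empty clique of further vertices of $G'$, each adjacent to all four. If another vertex $p$ of $G'$ has no neighbor in $Y$, then $p$ has more than $\#Y$ neighbors in $\{b,c\}$.
\end{lemma}

\begin{proof}
If not, shrink $Y$ so that $p$ has exactly $\#Y$ neighbors in $\{b,c\}$. Let $S$ be the nonadjacent pair, let $P=[ab][bc][cd]$, and let $L$ be the subcomplex of $P$ induced by the neighbors of $p$. Delete all other vertices and contract an edge from $p$ to $S$. We obtain the compressed complex
\[
\D=(2^Y*\partial S*P)\cup(2^S*L).
\]
An element of $V(\D)$ consists of one quadruple $(f_{00},f_{11},f_{01},f_{10})\in V(P)^4$ for each state of $Y$, such that $h=f_{00}+f_{11}-f_{01}-f_{10}$ is the same for all quadruples and lies in $V(L)$. Each of the following nonnegative quadruples has $h=1$:
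\begin{gather*}
\phi=\big((1-a)b+(1-b)c+(1-c)(1-d),\ \ ab+(1-c)d,\ \ b(1-c),\ \ 0\big),\\
\psi_a=(1-a,\,a,\,0,\,0),\qquad\psi_d=(1-d,\,d,\,0,\,0).
\end{gather*}
Define $f\in\cK(\D)$ as follows. If $\#Y=0$, use $\phi$. If $\#Y=1$, assume by symmetry that $c\notin L$, and use $\phi,\psi_d$. If $\#Y=2$, use $\phi,\psi_a,\psi_d,\psi_d$.

Let $g\in\cK(\D)$ be supported in $\supp f$, and let $h$ be its common alternating sum. By Lemma~\ref{lem:glue}, each entry of $g$ is a combination of cells of edges of $P$ that lie in the support of the corresponding entry of $f$. So $\psi_d$ forces $h$ to depend only on $c,d$, and $\psi_a$ forces it to depend only on $a,b$. In all three cases, $h$ is a function of $a$ plus a function of $d$.

The cells lying in the supports of the entries of $\phi$ are just the six displayed summands. For the first entry, this is seen from its zero set $\{0001,1001,1101,1110,1111\}$. Hence
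\[
h=\lambda_1(1-a)b+\lambda_2ab+\lambda_3(1-b)c-\lambda_4b(1-c)+\lambda_5(1-c)(1-d)+\lambda_6(1-c)d,
\]
where the $\lambda_i$ are the coefficients of these cells in $g$. Setting $b=c=1$ shows that $h$ is independent of $d$, and setting $b=c=0$ shows that it is independent of $a$. So $h$ is constant, and the four values of $(b,c)$ show that all $\lambda_i$ are equal. Thus the first quadruple of $g$ is a multiple of $\phi$. As $\phi$ takes the values $1$ and $2$, this multiple is zero whenever $g$ is a $0/1$ function. So $f$ is not a nonnegative combination of $0/1$ elements of $V(\D)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:adm}
A chordal graph $G'$ with no universal vertex that satisfies the conclusion of Lemma~\ref{lem:path} is admissible.
\end{lemma}

\begin{proof}
If $G'$ has no induced $P_4$, it is trivially perfect and we take $k=0$. Assume otherwise. Let $T(v)\ne\emptyset$ be the set of vertices other than $v$ that are not adjacent to $v$.
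\begin{quote}
$(**)$ If $vw$ is an edge and $T(v),T(w)$ are incomparable, then they are disjoint and no edge joins them.
\end{quote}
Indeed, for $p\in T(w)\setminus T(v)$ and $q\in T(v)\setminus T(w)$, the path $p,v,w,q$ is induced by chordality. Lemma~\ref{lem:path} with $Y=\emptyset$ then gives $T(v)\cap T(w)=\emptyset$.

Call an edge $vw$ \emph{dominating} if $T(v)\cap T(w)=\emptyset$. The middle edge of an induced $P_4$ is dominating. If $vw$ is dominating and $T(v')\subset T(v)$, then $v'w$ is a dominating edge too. So the set $Q$ of vertices with inclusion-minimal $T(v)$ contains a dominating edge.

Let $bc$ be any dominating edge in $Q$, and let $v\in Q\setminus\{b,c\}$. We may assume that $v$ is adjacent to $b$. By $(**)$, either $T(v)=T(b)$ or $vb$ is dominating. In the first case $vc$ is a dominating edge. In the second case any $d\in T(b)$ is adjacent to $v$ and $c$, so the cycle $v,b,c,d$ must have the chord $vc$. In both cases $v$ is adjacent to $b$ and $c$, and itself lies on a dominating edge in $Q$. It follows that $Q$ is a clique.

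Partition $Q$ into classes $M_1,\dots,M_k$ on which $T(v)$ takes the distinct values $T_1,\dots,T_k$, and pick $m_i\in M_i$. We have $k\ge2$. The $T_i$ avoid $Q$, and by $(**)$ they are disjoint with no edges between them. Let $T_0$ be the set of remaining vertices. Then condition (2) of Definition~\ref{def:adm} holds.

Suppose $v\in T_0$ is adjacent to $p\in T_i$ with $i\ge1$. Since $v\notin Q$, we have $T(v)\supsetneq T_j$ for some $j\ge1$, and $j\ne i$. Choose $q\in T(v)\setminus T_j$. The sets $T(v)$ and $T_i$ are incomparable, so $p,v,m_i,q$ is an induced path by $(**)$. The vertex $m_j$ is adjacent to all four of its vertices. Any vertex of $T_j$ is adjacent to neither $m_j$ nor $v$, contrary to Lemma~\ref{lem:path} with $Y=\{m_j\}$. So no edge joins two of $T_0,\dots,T_k$. Lemma~\ref{lem:path} with $Y=\emptyset$ now shows that no $T_i$ contains an induced $P_4$. This proves condition (1).

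Finally, suppose $k\ge3$ and $\#M_1\ge2$, and pick $p_i\in T_i$. The path $p_2,m_3,m_2,p_3$, the clique $Y=M_1$ and the vertex $p_1$ contradict Lemma~\ref{lem:path}. This proves condition (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphical}]
Sufficiency and the $\cH$-representation follow from Theorems~\ref{thm:cycle} and~\ref{thm:join} and Lemma~\ref{lem:glue}. For necessity, induction lets us assume the hypotheses of Lemma~\ref{lem:atom}. Let $A$ and $B$ be the components of $H$.

If one of them, say $A$, has two vertices, then $G[B]$ is chordal by Lemma~\ref{lem:H}. It has no universal vertex, so $G$ has type (B) by Lemmas~\ref{lem:path} and~\ref{lem:adm}.

Otherwise each component contains a triangle or an induced $P_3$. By Lemma~\ref{lem:H}(ii) neither contains a triangle, and then by Lemma~\ref{lem:H}(i) neither contains an induced $P_4$. A connected graph with these properties is complete bipartite. So $G$ is a four-cycle with its vertices replaced by cliques. By Lemma~\ref{lem:obs}(f) one clique is a single vertex, and $G$ has type (A).
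\end{proof}

\begin{rmk}
We have not classified the compressed complexes that have both missing edges and larger minimal non-faces. There are further examples of this kind. For instance, $[tah][abh][bch][ct]$ is compressed by Theorem~\ref{thm:cycle}, with $A=ah$, $B=bh$ and $C=c$.
\end{rmk}

\section{The Degree of Unimodular Binary Hierarchical Models}

The degree of the toric ideal of $\D$ is the normalized volume of $\Gcut(\D)$ in the lattice spanned by its vertices. By \cite[Section~7]{CCHM}, taking a cone squares the degree, and $2^{[p]}\sqcup2^{[q]}$ has degree $\binom{2^p+2^q-2}{2^p-1}$. Brysiewicz and Maraj \cite{BrM} proved the conjecture made there, by showing that the Lawrence lifting of a totally unimodular matrix has degree equal to the number of bases of that matrix. The missing case is the third nucleus.

\begin{prop}\label{prop:deg}
The degree of $D_{p,q}$ is $2^{(p-1)(2^q-1)+(q-1)(2^p-1)}$.
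\end{prop}

\begin{proof}
We use a theorem of Li and Postnikov and of T\'othm\'er\'esz; see \cite{Tot}. If the rows of a totally unimodular matrix form a basis of the circulations of a connected Eulerian digraph, then the normalized volume of the convex hull of its columns is the number of spanning arborescences with a fixed root. This applies to $G_{A,B}$, whose circulation space is $V(D_{p,q})$.

Put $M=2^{p-1}$ and $N=2^{q-1}$. The nodes form four parity classes of sizes $M,N,M,N$, with all edges running from each class to the next. Vectors supported on one class with sum zero give the Laplacian eigenvalues $N$ and $M$, with multiplicities $2M-2$ and $2N-2$. On vectors constant on each class, the characteristic polynomial is $(z-M)^2(z-N)^2-M^2N^2$, whose nonzero roots have product $2MN(M+N)$. By the matrix-tree theorem, we divide the product of the nonzero eigenvalues by the number $2(M+N)$ of nodes. This gives $M^{2N-1}N^{2M-1}$.
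\end{proof}

\begin{cor}
Write a unimodular complex $\D$ as in Section~\ref{sec:uni}. Its degree is $d^{\,2^{\#C}}$, where $d$ is the degree of the nucleus if there is no Lawrence vertex. If $v_l$ is the last Lawrence vertex, then
\[
d=b\cdot2^{e_1+\dots+e_{l-1}},\qquad
e_j=\begin{cases}\#\D_{j-1}&\text{if $v_j$ is a ghost vertex,}\\ 2^{\#E_{j-1}}-\#\D_{j-1}&\text{if $v_j$ is a Lawrence vertex.}\end{cases}
\]
Here $b=1$ for the nucleus $\{\emptyset\}$, and $b=2^{p(2^q-1)+q(2^p-1)}$ for the other two nuclei, with $p=\#A$ and $q=\#B$.
\end{cor}

\begin{proof}
Ghost vertices do not change the polytope. A unimodular matrix is row-equivalent to a totally unimodular one, so by the results above it remains to count the bases of the design matrix of $\D_{l-1}$. The nontrivial nuclei give the graphic and cographic matroids of $K_{2^p,2^q}$, which has $b$ spanning trees. The matroid of $\D_{j-1}$ has rank $\#\D_{j-1}$. A ghost vertex doubles each element in parallel, which multiplies the number of bases by $2^{\mathrm{rank}}$. A Lawrence lifting doubles each element in series, which multiplies it by $2^{\mathrm{corank}}$.
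\end{proof}

\end{document}
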